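\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\I}{1\!{\mathrm l}}

\begin{document}

\title[Composition Operators on Noncommutative Orlicz Spaces]{Composition Operators on Noncommutative Orlicz Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47B33 (Primary); 46E30 (Secondary)}

\begin{abstract}
A short proof is given of the theorem of Labuschagne and Majewski on Jordan $*$-morphisms which induce composition operators between noncommutative Orlicz spaces. Both implications follow from one identity, obtained by integrating the definition of the complementary Orlicz function. Their norm estimate for self-adjoint elements is also shown to hold on the whole space.
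\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the main theorem of Labuschagne and Majewski \cite[Theorem 6.1]{LM}. For Orlicz functions with $\varphi_1=\psi\circ\varphi_2$, it relates the boundedness of a Jordan $*$-morphism $J$ from $L^{\varphi_1}$ to $L^{\varphi_2}$ to the membership of a Radon-Nikodym derivative $f_J$ in $L^{\psi^*}$. The commutative case with $\varphi_1=\varphi_2$ was treated earlier in \cite{CHKM}, and the structure of the resulting operators is discussed further in \cite{L2}.

The only proof known to us is the original one. It rests on noncommutative K\"othe duality \cite{DDdP3}, two applications of the closed graph theorem, the compatibility of $J$ with the functional calculus of unbounded operators, and a separate argument for the measurability of $f_J$. It also needs a series of lemmas to handle $\varphi(|a|)$ when $\varphi$ takes the value $\infty$.

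We keep one idea from \cite{LM}, the substitution $b=\varphi_2(|a|)$, but apply it only to finite linear combinations of orthogonal projections. For these the action of $J$ is evident. What remains is a statement about measures on $[0,\infty)$, Lemma \ref{legendre}, whose two halves give the two implications. None of the ingredients listed above is then needed, and all Orlicz functions are treated at once. The lemma is an operator form of the classical conjugacy formula for integral functionals \cite{Roc}; for related trace formulas see the appendices of \cite{Hi} and \cite{CGMP}. Our use of it is modelled on the classical comparison of the Luxemburg and Orlicz norms \cite{KR}.

Section 2 fixes notation. Section 3 recalls the two results which give meaning to the statement of the theorem. The theorem is stated and proved in section 4, which ends with the sharper norm estimate. No result of \cite{LM} is used.

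\section{Preliminaries}

Let $\M$ be a von Neumann algebra with a faithful normal semifinite (fns) trace $\tau$, and let $\tM$ be the algebra of $\tau$-measurable operators with the measure topology \cite{Tp}. The spectral measure of a self-adjoint operator $a$ is written $e^a$. A positive self-adjoint $a$ affiliated with $\M$ lies in $\tM$ exactly when $\tau(e^a(s,\infty))<\infty$ for some $s$, and this trace then tends to $0$ as $s\to\infty$. We use the convention $0\cdot\infty=0$.

An \emph{Orlicz function} is a convex, lower semicontinuous $\varphi:[0,\infty)\to[0,\infty]$ which vanishes at $0$, is finite at some positive point, and tends to $\infty$. It is nondecreasing and left continuous, and we put $\varphi(\infty)=\infty$. The complementary function $\varphi^*(s)=\sup_{c\geq0}(cs-\varphi(c))$ is again an Orlicz function. The \emph{global $\Delta_2$ condition} asks for a constant $D\geq1$ with $\varphi(2t)\leq D\varphi(t)$ for all $t$.

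For $x\in\tM$, with singular value function $\mu_t(x)=\inf\{s\geq0:\tau(e^{|x|}(s,\infty))\leq t\}$, put
$$I_\varphi(x)=\int_0^\infty\varphi(\mu_t(x))\,dt .$$
The Orlicz space $L^\varphi(\tM)$ consists of those $x\in\tM$ with $I_\varphi(kx)<\infty$ for some $k>0$. Its Luxemburg and Orlicz norms \cite{DDdP} are
$$\|x\|_\varphi=\inf\{\lambda>0:I_\varphi(x/\lambda)\leq1\},\qquad \|x\|^0_\varphi=\inf_{k>0}\frac{1+I_\varphi(kx)}{k}.$$
Operator norms refer to the Luxemburg norm. Convexity gives $I_\varphi(x/\lambda)\leq I_\varphi(x)/\lambda$ for $\lambda\geq1$. Hence $\|x\|_\varphi\leq\max\{1,I_\varphi(x)\}$, and $\|x\|_\varphi<1$ implies $I_\varphi(x)\leq1$.

We need three standard facts about singular values \cite[Proposition 2.2, Lemmas 2.5 and 3.4]{FK}:
\begin{itemize}
\item $\mu_t(x^*)=\mu_t(x)$;
\item the set $\{t>0:\mu_t(x)>s\}$ has length $\tau(e^{|x|}(s,\infty))$;
\item if $x_n\to x$ in measure, then $\mu_t(x)\leq\liminf_n\mu_t(x_n)$ for all $t>0$.
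\end{itemize}
For $r>0$ the set $\{\varphi>r\}$ is an open half-line. So the second fact and the layer cake formula give
\begin{equation}\label{spec}
I_\varphi(x)=\int_0^\infty\tau\big(e^{|x|}\{\varphi>r\}\big)\,dr=\int_{[0,\infty)}\varphi\;d(\tau\circ e^{|x|}).
\end{equation}
Since $\varphi$ is nondecreasing and lower semicontinuous, the third fact and Fatou's lemma give
\begin{equation}\label{fatou}
I_\varphi(x)\leq\liminf_n I_\varphi(x_n)\quad\mbox{whenever $x_n\to x$ in measure.}
\end{equation}

Call $a\in\M$ \emph{simple} if it is a finite sum $\sum_i t_ip_i$ with real $t_i$ and mutually orthogonal projections $p_i$, which may have infinite trace. In that case \eqref{spec} reads
\begin{equation}\label{simple}
I_\varphi(a)=\sum_i\varphi(|t_i|)\,\tau(p_i).
\end{equation}

\section{Setting up Composition Operators}

From now on $\M_1,\M_2$ carry fns traces $\tau_1,\tau_2$, and $J:\M_1\to\M_2$ is a normal Jordan $*$-morphism. Such a map sends projections to projections. It preserves their orthogonality, since two projections are orthogonal exactly when their sum is a projection. As in \cite{LM}, the normal weight $\nu=\tau_2\circ J$ is assumed to be semifinite and $\epsilon$-$\delta$ absolutely continuous with respect to $\tau_1$. The latter means that for each $\epsilon>0$ there is a $\delta>0$ such that $\nu(p)<\epsilon$ for all projections $p$ with $\tau_1(p)<\delta$.

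These assumptions provide the two objects that the theorem is about. First, $J$ has a unique extension to a Jordan $*$-morphism $\tM_1\to\tM_2$ which is continuous in measure \cite[Proposition 4.7]{L1}. We denote it by $J$ as well. Second, by \cite[Theorem 5.12]{PT} there is a unique positive self-adjoint operator $f_J=d\nu/d\tau_1$ affiliated with $\M_1$ such that
$$\nu(x)=\lim_{\epsilon\downarrow0}\tau_1(f_\epsilon^{1/2}xf_\epsilon^{1/2})\quad(x\in\M_1^+),\qquad\mbox{where } f_\epsilon=f_J(\I+\epsilon f_J)^{-1}.$$
We do not assume that $f_J$ is $\tau_1$-measurable.

Write $e$ for the spectral measure of $f_J$. For a projection $p\in\M_1$ and a Borel set $B\subset[0,\infty)$ put
$$m_p(B)=\tau_1(p\,e(B)\,p)=\tau_1(e(B)\,p\,e(B)),\qquad m=m_{\I}=\tau_1\circ e .$$
The first expression shows that $m_p$ is a measure. The second shows that $m_p(B)$ is additive and normal in $p$, and that $m_p$ is concentrated on $B$ when $p\leq e(B)$. Since $\tau_1(f_\epsilon^{1/2}pf_\epsilon^{1/2})=\tau_1(pf_\epsilon p)=\int s(1+\epsilon s)^{-1}dm_p(s)$, we have
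\begin{equation}\label{moments}
\tau_1(p)=\int dm_p(s),\qquad\nu(p)=\int s\,dm_p(s).
\end{equation}

\section{Characterising the morphisms which act boundedly}

\begin{theorem}[Labuschagne and Majewski]\label{main}
Let $J$ be as in section 3, and let the Orlicz functions $\psi,\varphi_1,\varphi_2$ satisfy $\varphi_1=\psi\circ\varphi_2$. Of the conditions
\begin{enumerate}
\item $f_J\in L^{\psi^*}(\tM_1)$,
\item $J$ restricts to a bounded operator $C_J:L^{\varphi_1}(\tM_1)\to L^{\varphi_2}(\tM_2)$,
\end{enumerate}
the first always implies the second, and then
$$\|J(a)\|_{\varphi_2}\leq\max\{1,\|f_J\|^0_{\psi^*}\}\,\|a\|_{\varphi_1}\quad\mbox{for all self-adjoint } a\in L^{\varphi_1}(\tM_1).$$
If $\varphi_2$ satisfies the global $\Delta_2$ condition, the second also implies the first.
\end{theorem}

The proof requires one lemma.

\begin{lemma}\label{legendre}
For every $k>0$,
$$\int\psi^*(ks)\,dm(s)=\sup\{k\nu(b)-I_\psi(b): b\in\M_1^+\mbox{ simple},\ I_\psi(b)<\infty\}.$$
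\end{lemma}

\begin{proof}
Call the supremum $S$. Given $b=\sum_i c_ip_i\geq0$, integrate Young's inequality $kc_is\leq\psi^*(ks)+\psi(c_i)$ against $m_{p_i}$ and sum over $i$. By \eqref{moments}, \eqref{simple} and $\sum_i m_{p_i}\leq m$, this gives $k\nu(b)\leq\int\psi^*(ks)\,dm(s)+I_\psi(b)$. So $S$ is at most the integral.

For the reverse inequality, list as $c_0=0,c_1,c_2,\dots$ the nonnegative rationals at which $\psi$ is finite, and put
$$g_n(s)=\max_{i\leq n}\,(kc_is-\psi(c_i)).$$
Then $0\leq g_n(s)\uparrow\psi^*(ks)$, because $\psi$ is left continuous. Fix $n$, and partition $[0,\infty)$ into Borel sets $B_0,\dots,B_n$ so that the index $i$ attains the maximum on $B_i$. Take any projections $p_i\leq e(B_i)$ of finite trace and put $b=\sum_i c_ip_i$. The finite measure $m_{p_i}$ is concentrated on $B_i$, so by \eqref{moments}
$$\sum_i\int g_n\,dm_{p_i}=\sum_i\big(kc_i\nu(p_i)-\psi(c_i)\tau_1(p_i)\big)=k\nu(b)-I_\psi(b)\leq S .$$
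As $\tau_1$ is semifinite, we may let each $p_i$ increase to $e(B_i)$ along a net. Then $\sum_i m_{p_i}$ increases to $m$ on every Borel set, whence $\int g_n\,dm\leq S$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the theorem]
If $a=\sum_i t_ip_i$ is simple, then so is $J(a)=\sum_i t_iJ(p_i)$. Provided each $\varphi_2(|t_i|)$ is finite, \eqref{simple} therefore gives
\begin{equation}\label{key}
I_{\varphi_1}(a)=I_\psi(b)\quad\mbox{and}\quad I_{\varphi_2}(J(a))=\nu(b),\qquad\mbox{where } b=\sum_i\varphi_2(|t_i|)p_i .
\end{equation}

\emph{$(1)\Rightarrow(2)$ and the estimate.} Put $N=\|f_J\|^0_{\psi^*}<\infty$. We claim that
\begin{equation}\label{modular}
I_{\varphi_2}(J(a))\leq N\quad\mbox{for all self-adjoint $a\in\tM_1$ with } I_{\varphi_1}(a)\leq1 .
\end{equation}
Let $a$ first be simple, written with nonzero $p_i$. Each $\varphi_1(|t_i|)$ is finite, hence so is each $\varphi_2(|t_i|)$, and \eqref{key} applies with $I_\psi(b)\leq1$. By the lemma and \eqref{spec}, $k\nu(b)\leq1+I_{\psi^*}(kf_J)$ for all $k>0$. Thus $I_{\varphi_2}(J(a))=\nu(b)\leq N$.

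For general $a$ put $a_n=\gamma_n(a)$, where $\gamma_n(s)=\mathrm{sgn}(s)\lfloor n\min\{|s|,n\}\rfloor/n$. These operators are simple, and $I_{\varphi_1}(a_n)\leq1$ by \eqref{spec}, since $|\gamma_n(s)|\leq|s|$. They converge to $a$ in measure, since $\|(a-a_n)e^{|a|}[0,n]\|\leq1/n$ and $\tau_1(e^{|a|}(n,\infty))\to0$. So $J(a_n)\to J(a)$ in measure, and \eqref{modular} follows from \eqref{fatou}.

Hence $\|J(a)\|_{\varphi_2}\leq\max\{1,N\}$ for self-adjoint $a$ with $\|a\|_{\varphi_1}<1$, and scaling gives the estimate. The real and imaginary parts of any $x\in L^{\varphi_1}(\tM_1)$ have norm at most $\|x\|_{\varphi_1}$, so (2) holds.

\emph{$(2)\Rightarrow(1)$.} Suppose $\varphi_2(2t)\leq D\varphi_2(t)$ for all $t$. Then $\varphi_2$ is finite and continuous, so it maps onto $[0,\infty)$. Choose $n\in\mathbb{N}$ with $\|C_J\|<2^n$, and put $K=D^n$. Every simple $b\geq0$ arises as in \eqref{key} from some simple $a$. If $I_\psi(b)\leq1$, then $\|a\|_{\varphi_1}\leq1$, so $\|2^{-n}J(a)\|_{\varphi_2}<1$ and
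$$\nu(b)=I_{\varphi_2}(J(a))\leq K\,I_{\varphi_2}(2^{-n}J(a))\leq K .$$
If $I_\psi(b)$ is merely finite, we apply this to $b/(1+I_\psi(b))$ and get $\nu(b)/K-I_\psi(b)\leq1$. The lemma now gives
$$\int\psi^*(s/K)\,dm(s)\leq1 .$$
As $\psi^*$ tends to $\infty$, this forces $\tau_1(e(s,\infty))=m(s,\infty)\leq1$ for large $s$, so $f_J\in\tM_1$. By \eqref{spec} the last integral is then $I_{\psi^*}(f_J/K)$, which proves (1).
\end{proof}

\begin{remark}
In \cite{LM} the Orlicz norm also appears in the dual form $\|f\|^0_{\psi^*}=\sup\{\tau_1(|fg|):\|g\|_\psi\leq1\}$. The proof covers this form without any need to identify the two. The norm entered only through the bound $\nu(b)\leq N$ for simple $b\geq0$ with $I_\psi(b)\leq1$. For the dual form this bound holds because $\|b\|_\psi\leq1$ and $\nu(b)=\lim_n\tau_1(e[0,n]f_Jb)\leq\tau_1(|f_Jb|)$.
\end{remark}

The theorem is now fully proved. As a supplement, we remove the restriction to self-adjoint elements from its estimate.

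\begin{proposition}
If condition $(1)$ holds, then $\|C_J\|\leq\max\{1,\|f_J\|^0_{\psi^*}\}$.
\end{proposition}

\begin{proof}
It suffices to extend \eqref{modular} to every $x\in\tM_1$ with $I_{\varphi_1}(x)\leq1$. Let $x=u|x|$ be the polar decomposition. Since $u\gamma_n(|x|)\to x$ in measure, \eqref{fatou} lets us assume that $|x|=\sum_i t_ip_i$ is simple, with all $t_i>0$. Then $x=\sum_i t_iv_i$ with $v_i=up_i$, and $|x^*|=\sum_i t_iq_i$ with orthogonal projections $q_i=v_iv_i^*$.

We recall the standard argument that the $w_i=J(v_i)$ are orthogonal partial isometries. A Jordan morphism preserves the triple product $abc+cba$, so $w_iw_i^*w_i=w_i$. For $i\neq j$ the relation $v_iv_i^*v_j+v_jv_i^*v_i=0$ gives $Qw_j+w_jP=0$, where $Q=w_iw_i^*$ and $P=w_i^*w_i$. Multiplying by $Q$ on the left and $P$ on the right gives $Qw_jP=0$, and then $Qw_j=w_jP=0$.

Consequently $|J(x)|=\sum_i t_iw_i^*w_i$ is simple. Moreover
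$$2\tau_2(w_i^*w_i)=\tau_2(w_i^*w_i+w_iw_i^*)=\nu(p_i)+\nu(q_i).$$
By \eqref{simple}, and by \eqref{modular} applied to $|x|$ and $|x^*|$,
$$2I_{\varphi_2}(J(x))=I_{\varphi_2}(J(|x|))+I_{\varphi_2}(J(|x^*|))\leq2N.\qedhere$$
\end{proof}

We end by locating the role of the $\Delta_2$ condition.

\begin{remark}
It served only to make $\varphi_2$ finite and to turn a bound on $\|J(a)\|_{\varphi_2}$ into a bound on $I_{\varphi_2}(J(a))$. So for any finite-valued $\varphi_2$, the same proof shows that (1) holds if and only if $\sup\{I_{\varphi_2}(J(x)):I_{\varphi_1}(x)\leq1\}<\infty$.
\end{remark}

\end{document}
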